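\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Atp}{Atp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Compact $G$-loops and Berger's list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth loop is a $G$-loop if its autotopies act transitively on pairs of elements. Lie groups and the unit octonions are the standard examples. To each compact simply connected $G$-loop we attach a Lie algebra, its essential isotropy. We prove that the algebras obtained are exactly the direct sums of $\mf{su}(m)$, $\mf{sp}(m)$, $\mf g_2$ and $\mf{spin}(7)$, that is, the holonomy algebras of Riemannian manifolds with a parallel spinor. We then describe all simple loops of this kind by finite diagrams, and realize each of these algebras by infinitely many simple loops that are not Moufang. If the connected automorphism group acts irreducibly on the tangent algebra, the loop is a simple Lie group or the loop of unit octonions.
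\end{abstract}

\tableofcontents

\section{Introduction}

By the work of Berger and Wang \cite{Berger,Wang}, the holonomy algebra of a Riemannian manifold with a parallel spinor is a direct sum of algebras from the list
\begin{equation}\label{list}
\mf{su}(m)\ \ (m\geq 3),\qquad \mf{sp}(m)\ \ (m\geq 1),\qquad \mf g_2,\qquad \mf{spin}(7).
\end{equation}
Leung organized these geometries by means of the normed division algebras \cite{Leung}. Grigorian \cite{Gri} then observed that the torsion of a $G_2$-structure depends only on the loop of unit octonions, and developed the corresponding gauge theory for a general smooth loop. When the pseudoautomorphisms of the loop act transitively, one of his loop bundle structures is a reduction of the structure group to a group of automorphisms of the loop. The groups $SU(m)$ and $Sp(m)$ enter his theory through non-faithful actions on $U(1)$ and $Sp(1)$, and reductions to $Spin(7)$ do not appear. In \cite[Section 5]{Gri} he asks for more loops, in particular non-Moufang ones, and suggests that they may lead to new geometric structures.

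This paper determines what the compact simply connected $G$-loops provide. There are many new loops. However, the structure groups that they force are precisely those in (\ref{list}), although neither a metric nor a spinor occurs in the definition of a $G$-loop.

In Section \ref{sLoops} we encode a $G$-loop $\LL$ by a compact Lie algebra with three subalgebras. We define the \emph{essential isotropy} $\mf e(\LL)$, which is the part of the isotropy algebra that cannot be removed by passing to a transitive normal subgroup of autotopies. It is $0$ for a Lie group and $\mf g_2$ for the unit octonions. We also give a linear test for simplicity. Section \ref{sFact} contains the main tool, an elimination procedure based on Onishchik's classification of factorizations of compact simple Lie algebras.

In Section \ref{sClass} we prove that $\mf e(\LL)$ is always a direct sum of algebras from (\ref{list}) (Theorem \ref{thmBerger}), and we describe all simple $G$-loops (Theorem \ref{thmClass}). Those with $\mf e(\LL)=0$ come from one simple Lie group and three partitions of a finite set, any two of which form a tree. For the others, $\mf e(\LL)$ is a single algebra from (\ref{list}), the loop comes from a similar diagram, and the Lie algebra of $\Aut(\LL)$ is one of
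\begin{equation}\label{autlist}
\mf{su}(m),\ \ \mf u(m),\ \ \mf{sp}(m),\ \ \mf{sp}(m)\oplus\mf u(1),\ \ \mf{sp}(m)\oplus\mf{sp}(1),\ \ \mf g_2,\ \ \mf{spin}(7).
\end{equation}
It follows that, in this class, the irreducibility hypothesis of \cite[Section 4.4]{Gri} holds only for simple Lie groups and the unit octonions (Corollary \ref{corIrr}).

In Section \ref{sEx} we prove the converse (Theorem \ref{thmEx}): every algebra in (\ref{list}), as well as $0$, is the essential isotropy of infinitely many simple non-Moufang $G$-loops. For example, there is one on $Spin(16)\times Spin(9)^2$ with essential isotropy $\mf{spin}(7)$. The smallest loop that we construct lives on $S^3\times S^3$, with product
\begin{equation}\label{small}
(a,b)(c,d)=(bcb^{-1}a,\ dc^{-1}bc).
\end{equation}

The relation between $G$-loops and homogeneous three-webs is classical \cite{AS,BS}, and for Moufang loops it leads to groups with triality \cite{Doro}. Earlier structure theory for compact loops \cite{FS,NS} assumes that the left translations generate a Lie group, and uses Scheerer's work on homogeneous $H$-spaces \cite{Scheerer}. We make no assumption on the translations. Factorizations of groups were used to construct simple Bol loops by Nagy \cite{Nagy}, and finite $G$-loops with a simply transitive autotopy group appear in \cite{KP}. A single factorization of a reductive group was described by Onishchik \cite{On69}, and Section \ref{sFact} is a version of that analysis suited to comparing three factorizations. The use of a graph to study products of diagonal subgroups is borrowed from finite permutation groups \cite{PS}.

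\section{$G$-loops}\label{sLoops}

\subsection{Definitions}

Throughout, $\LL$ is a compact, connected, simply connected smooth loop, with translations $L_x,R_x$ and tangent algebra $\mf l=T_1\LL$. Let
\[
Z=\{(x,y,xy):x,y\in\LL\}\subset\LL^3,
\]
with projections $\pi_1,\pi_2,\pi_3$. Any two of them identify $Z$ with $\LL\times\LL$. The \emph{autotopy group} $\Atp(\LL)$ consists of the triples of diffeomorphisms of $\LL$ that preserve $Z$. The stabilizer of $(1,1,1)$ is $\Aut(\LL)$. The stabilizers of $1$ in the first and second copies of $\LL$ are the groups of right and left pseudoautomorphism pairs.

\begin{lemma}
$\Atp(\LL)$ is a Lie transformation group.
\end{lemma}

\begin{proof}
We use the Chern connection of the web \cite{AS}. The bundles $\ker d\pi_2=\pi_1^*T\LL$ and $\ker d\pi_1=\pi_2^*T\LL$ are identified by $d\pi_3$ with a single bundle $E$. As a pullback by $\pi_1$ and by $\pi_2$, this bundle has partial connections along $\ker d\pi_1$ and $\ker d\pi_2$. Together they define a connection on $E$, and hence on $TZ=E\oplus E$. The autotopies are the affine transformations that preserve the three distributions $\ker d\pi_i$. So they form a closed subgroup of a Lie transformation group \cite{Kob}.
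\end{proof}

\begin{definition}
$\LL$ is a \emph{$G$-loop} if $\Atp(\LL)$ is transitive on $Z$. Equivalently, each element is a companion of a smooth right pseudoautomorphism and of a smooth left one.
\end{definition}

\begin{remark}
This is the usual two-sided notion. In \cite{Gri} the same name is used, for brevity, for the right-handed condition alone. That condition is much weaker. For any diffeomorphism $\phi$ of a compact Lie group that fixes $1$ and is $C^1$-close to the identity, it is satisfied by the loop $x\cdot y=y\,\phi(y^{-1}\phi^{-1}(x)y)$.
\end{remark}

\subsection{Triads}

From now on, $\LL$ is a $G$-loop. By a \emph{factor} of a compact Lie algebra we mean a simple ideal.

\begin{definition}
A \emph{triad} is a compact Lie algebra $\mf g$ with subalgebras $\mf g_1,\mf g_2,\mf g_3$ and $\mf h$ such that
\[
\mf g_i+\mf g_j=\mf g,\qquad \mf g_i\cap\mf g_j=\mf h\qquad(i\neq j).
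\]
We call $\mf h$ the \emph{isotropy} and the indices $1,2,3$ the \emph{colours}. The triad is \emph{semisimple} if $\mf g$ and the $\mf g_i$ are semisimple.
\end{definition}

A connected Lie group that is transitive on a compact simply connected manifold has a transitive maximal compact subgroup \cite{Mont}. The commutator subgroup of the latter is also transitive, since its orbit space is a simply connected torus. So there are compact connected groups $G\subset\Atp(\LL)$ that are transitive on $Z$, and even semisimple ones.

For such a $G$, let $G_i$ be the stabilizer of $1$ in the $i$th copy of $\LL$, and let $H$ be the stabilizer of $(1,1,1)$. These groups are connected, and their Lie algebras form a triad with $\mf g/\mf h\cong\mf l\oplus\mf l$. No nonzero ideal of $\mf g$ lies in $\mf h$. By Hopf's theorem on the cohomology of $H$-spaces, $\pi_2(\LL)$ is finite. Hence, if $G$ is semisimple, so are $G_i$ and $H$.

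Conversely, take a semisimple triad, let $G$ be the simply connected group of $\mf g$, and let $G_i,H$ be the connected subgroups. The orbit of the base point in $G/G_i\times G/G_j$ is open and closed. This product is simply connected, so $G_i\cap G_j=H$ and $G/H\cong G/G_i\times G/G_j$. Thus $G/H$ is the graph of a smooth quasigroup product $G/G_1\times G/G_2\to G/G_3$. Identifying the three spaces by multiplication with the base points gives a $G$-loop. If the triad came from $\LL$, this loop is $\LL$.

\begin{definition}
The \emph{essential isotropy} $\mf e$ of a triad is the sum of those factors of $\mf h$ that do not project onto any factor of $\mf g$. We write $\mf e(\LL)$ for the essential isotropy of a maximal compact subgroup of the identity component $\Atp^0(\LL)$.
\end{definition}

Maximal compact subgroups are conjugate, so $\mf e(\LL)$ is an invariant of $\LL$. For an ideal $\mf n\subset\mf g$ we put $\mf n_i=\mf n\cap\mf g_i$, and we call $\mf n$ \emph{transitive} if $\mf n+\mf h=\mf g$. If $\mf n$ is transitive and semisimple, then $(\mf n;\mf n_i)$ is again a triad of $\LL$.

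\begin{lemma}\label{lemEss}
In a triad of $\LL$, every transitive ideal contains $\mf e$, and some transitive semisimple ideal $\mf n$ has $\mf n\cap\mf h=\mf e$.
\end{lemma}

\begin{proof}
If $\mf n$ is transitive, then $\mf h\to\mf g/\mf n$ is onto. So each factor of $\mf h$ outside $\mf n$ projects onto a factor of $\mf g$. For the second claim, start with $\mf n=[\mf g,\mf g]$. Whenever a factor of $\mf n\cap\mf h$ projects onto a factor of $\mf n$, delete the latter. This preserves transitivity. At the end, $\mf n\cap\mf h$ is a semisimple ideal of $\mf h$ all of whose factors lie in $\mf e$.
\end{proof}

\subsection{Simple loops}

We call $\LL$ \emph{simple} if $\dim\LL>0$ and no normal subloop is a closed submanifold of dimension strictly between $0$ and $\dim\LL$. We call a semisimple ideal $\mf n$ of a triad \emph{normal} if $\mf n=\mf n_i+\mf n_j$ for all $i\neq j$.

\begin{lemma}\label{lemNormal}
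If $\LL$ is simple, every nonzero normal ideal in a triad of $\LL$ is transitive.
\end{lemma}

\begin{proof}
Let $N,N_i$ be the connected subgroups. By compactness $N=N_iN_j$, which gives $NG_i\cap NG_j=NH$. So the spaces $G/NG_i$ and $G/NH$ define a loop, and it is a homomorphic image of $\LL$. The kernel is the closed submanifold $NG_3/G_3$. Since $\dim\mf n_i+\dim\mf n_j=\dim\mf n+\dim(\mf n\cap\mf h)$ for all three pairs, its dimension is $\frac12\dim\mf n/(\mf n\cap\mf h)$. This is positive, so it equals $\dim\LL=\frac12\dim\mf g/\mf h$.
\end{proof}

Let $\mathcal M$ be the group generated by the translations, and let $\mathcal I$ be the stabilizer of $1$ in $\mathcal M$. The normal subloops are the classes of $1$ in the $\mathcal M$-invariant partitions of $\LL$, and $\mathcal I$ is generated by the maps
\begin{equation}\label{inner}
R_x^{-1}L_x,\qquad L_{xy}^{-1}L_xL_y,\qquad R_{xy}^{-1}R_yR_x;
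\end{equation}
see \cite{Bruck}. We also recall from \cite[Section 3]{Gri} the brackets $[\cdot,\cdot]^{(p)}$ on $\mf l$. They are obtained by differentiating the maps $R_{xp}^{-1}L_xR_p\in\mathcal I$, and right pseudoautomorphisms carry them to one another. The Maurer--Cartan form $\theta_p=(R_p)_*^{-1}$ satisfies $(d\theta)_p=\frac12[\theta,\theta]^{(p)}$. In particular, an $\mathcal I$-submodule of $\mf l$ is an ideal for each bracket.

Given a semisimple triad of $\LL$, choose an invariant inner product, put $\mf m_i=\mf g_i^\perp$, and define
\[
F=\{(\xi_1,\xi_2,\xi_3):\xi_i\in\mf m_i,\ \xi_1+\xi_2+\xi_3=0\}.
\]
Each projection $F\to\mf m_i$ is bijective, because $\mf h^\perp=\mf m_j\oplus\mf m_k$ for $j\neq k$. A subspace of $F$ is \emph{invariant} if its image in $\mf m_i$ is a $\mf g_i$-submodule for each $i$.

\begin{lemma}\label{lemSimple}
For $\dim\LL>0$ the following are equivalent.
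\begin{enumerate}
\item $\LL$ is simple.
\item The only invariant subspaces of $F$ are $0$ and $F$.
\item $\mathcal I$ acts irreducibly on $\mf l$.
\end{enumerate}
They hold whenever $\Aut^0(\LL)$ acts irreducibly on $\mf l$.
\end{lemma}

\begin{proof}
The $\mathcal I$-submodules of $\mf l$ correspond to the $\mathcal M$-invariant distributions $D$ on $\LL$. An autotopy $(\alpha,\beta,\gamma)$ satisfies $\gamma L_x=L_{\alpha(x)}\beta$ and $\gamma R_y=R_{\beta(y)}\alpha$. Hence $\alpha_*D=\beta_*D=\gamma_*D$, and this distribution is again $\mathcal M$-invariant. Thus $\Atp(\LL)$ acts on the lattice of $\mathcal I$-submodules. The space $F$ is the conormal space of $Z\subset\LL^3$ at $(1,1,1)$. Taking annihilators identifies its invariant subspaces with the $\mathcal I$-submodules fixed by $G$.

$(1)\Rightarrow(2)$. Let $D\neq0,T\LL$ be invariant under $\mathcal M$ and $G$. It is integrable by the Maurer--Cartan equation, so it comes from a connected Lie subgroup $G_3\subsetneq Q\subsetneq G$. Since $G$ is semisimple, $\overline Q\neq G$. The leaf closures are the fibres of $G/G_3\to G/\overline Q$, and $\mathcal M$ permutes them. So $\LL$ is not simple.

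$(2)\Rightarrow(3)$. We use only that some connected group of autotopies fixes no submodule other than $0$ and $\mf l$, so this also proves the last assertion. Two distinct irreducible submodules are isomorphic exactly when their sum contains a third. Hence the group permutes the finitely many isotypic components of the socle of $\mf l$. Being connected, it fixes them. So $\mf l$ is a sum of isomorphic irreducible submodules.

Suppose that there is more than one. Distinct irreducible submodules are ideals with zero intersection, so they commute. Each one lies in the sum of two others, so it also commutes with itself. Then all the brackets vanish and $d\theta=0$. A primitive of $\theta$ is a local diffeomorphism from the compact manifold $\LL$ to $\mf l$, which is impossible.

$(3)\Rightarrow(1)$. The tangent space at $1$ of a normal subloop is an $\mathcal I$-submodule.
\end{proof}

\begin{corollary}\label{corCompact}
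If $\LL$ is simple, then $\Aut(\LL)$ and $\Atp(\LL)$ are compact. If $\LL_1,\dots,\LL_s$ are simple, then $\mf e(\prod\LL_k)=\bigoplus\mf e(\LL_k)$.
\end{corollary}

\begin{proof}
An automorphism $\alpha$ with derivative $A$ at $1$ satisfies $\alpha^*\theta=A\theta$, so $|\det A|=1$. Conjugation by $A$ preserves the compact set $S$ of derivatives at $1$ of the maps (\ref{inner}). Suppose that $\|A_k\|\to\infty$. A subsequence of $A_k/\|A_k\|$ tends to a nonzero singular map $B$, and for each $T\in S$ there is $T'\in S$ with $BT=T'B$. So $\ker B$ is $\mathcal I$-invariant, contrary to Lemma \ref{lemSimple}. Therefore $\Aut(\LL)$ preserves an inner product on $\mf l$, and is a closed group of isometries of the metric $|\theta|^2$. It is compact, and so is $\Atp(\LL)$, since the quotient is $Z$.

For the product, the irreducible $\mathcal I$-submodules are exactly the spaces $T_1\LL_k$. The identity component of the autotopy group preserves the corresponding distributions, so it equals $\prod\Atp^0(\LL_k)$.
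\end{proof}

\section{Factorizations}\label{sFact}

\subsection{Simple Lie algebras}

\begin{theorem}[Onishchik \cite{On62,On69}]\label{thmOn}
Suppose that a compact simple Lie algebra $\mf k$ is a sum of two proper subalgebras. Up to their order, they are $\mf a$ and $\mf b\oplus\mf z$ for a row of the following table, where the embeddings are the standard ones up to automorphisms of $\mf k$. Moreover $\mf k=\mf a+\mf b$ and $\mf a\cap\mf b=\mf c$.
\[
\begin{array}{c|lllll}
&\mf k&\mf a&\mf b&\mf c&\mf z\\ \hline
1&\mf{su}(2m),\ m\geq2&\mf{sp}(m)&\mf{su}(2m-1)&\mf{sp}(m-1)&0,\ \mf u(1)\\
2&\mf{so}(2m),\ m\geq4&\mf{so}(2m-1)&\mf{su}(m)&\mf{su}(m-1)&0,\ \mf u(1)\\
3&\mf{so}(4m),\ m\geq2&\mf{so}(4m-1)&\mf{sp}(m)&\mf{sp}(m-1)&0,\ \mf u(1),\ \mf{sp}(1)\\
4&\mf{so}(7)&\mf g_2&\mf{so}(6)&\mf{su}(3)&0\\
5&\mf{so}(7)&\mf g_2&\mf{so}(5)&\mf{sp}(1)&0,\ \mf u(1)\\
6&\mf{so}(8)&\mf{so}(7)&\mf{spin}(7)&\mf g_2&0\\
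7&\mf{so}(16)&\mf{so}(15)&\mf{spin}(9)&\mf{spin}(7)&0
\end{array}
\]
\end{theorem}

The column $\mf c$ is the list (\ref{list}). Since $\mf k=\mf a+\mf b$, we have $\mf a\cap(\mf b\oplus\mf z)=\mf c\oplus\mf z'$ with $\mf z'\cong\mf z$. Also $\mf a\cap\mf z=0$. Indeed, the corresponding groups satisfy $K=AB$, so all conjugates of an element of $\mf a\cap\mf z$ lie in $\mf a$.

We will use the Dynkin index of a homomorphism of compact simple Lie algebras \cite{Dynkin}. It is a nonnegative integer that vanishes only for the zero map. It is multiplicative under composition, and additive for sums of maps with commuting images. The index of $\mf c$ in $\mf k$ is $2$ in row 7 and $1$ in the other rows. In row 3 with $m=2$ and $\mf z=\mf{sp}(1)$, the algebra $\mf z'$ acts on $\mathbb R^8$ as $\mathbb H\oplus\mathbb R^3\oplus\mathbb R$, so its index is $3$.

We also need the fact that every automorphism of a compact simple Lie algebra has a nonzero fixed vector \cite{BM}.

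\begin{lemma}\label{lemStep}
Let $\mf u$ be a compact Lie algebra, and let $\alpha,\beta:\mf u\to\mf k$ be homomorphisms to a compact simple one. Suppose that $\alpha-\beta$ is onto, with kernel $\mf u'$. Then $\mf u=\mf w\oplus\mf r$ for ideals such that $(\alpha-\beta)\mf w=\mf k$ and, after possibly exchanging $\alpha$ and $\beta$, one of the following holds.
\begin{enumerate}
\item \emph{Ordinary case.} The map $\alpha:\mf w\to\mf k$ is bijective, $\alpha(\mf r)=\beta(\mf w)=0$, and the projection $\mf u'\to\mf r$ is bijective.
\item \emph{Exceptional case.} We have $\mf w=\mf s\oplus\mf t$, and for some row of the table the maps $\alpha:\mf s\to\mf a$ and $\beta:\mf t\to\mf b$ are bijective, $\alpha(\mf t\oplus\mf r)=\beta(\mf s)=0$, and $\beta(\mf r)=\mf z$. The composite $\mf u'\to\mf c\oplus\mf z'\to\mf c$ and the projection to $\mf r$ give $\mf u'\cong\mf c\oplus\mf r$.
\end{enumerate}
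If $x\in\mf u'$ and $\alpha(x)\neq0$, then $x$ has a nonzero component in each factor of $\mf w$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is onto. It maps one factor $\mf w$ bijectively and kills the complementary ideal $\mf r$. If $\beta(\mf w)\neq0$, then $\beta$ also kills $\mf r$, and a fixed vector of the automorphism $\alpha^{-1}\beta$ of $\mf w$ shows that $\alpha-\beta$ is not onto. So we are in the ordinary case.

If neither map is onto, Theorem \ref{thmOn} lets us take $\alpha(\mf u)=\mf a$ and $\beta(\mf u)=\mf b\oplus\mf z$. Let $\mf s,\mf t$ be the factors that map onto $\mf a,\mf b$. If they coincide, we are in row 6, and $\alpha-\beta$ has rank at most $21<28$. So they are distinct, and $\beta(\mf s)\subset\mf z$ vanishes because $\dim\mf z\leq3$. The projection $\mf u'\to\mf r$ is onto, and $\alpha$ maps its kernel $\mf u'\cap\mf w$ bijectively to $\mf c$. This gives the exceptional case.

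The last assertion is clear except for $\mf t$. If the $\mf t$-component of $x$ vanishes, then $\alpha(x)=\beta(x)\in\mf a\cap\mf z=0$.
\end{proof}

\subsection{Elimination}

The \emph{size} of a compact simple Lie algebra $\mf k$ is the pair $(d(\mf k),\dim\mf k)$, where $d(\mf k)$ is the least dimension of a nontrivial real representation. Sizes are ordered lexicographically, so a proper simple subalgebra has smaller size.

Let $\mf g=\mf p+\mf q$ be a compact Lie algebra written as a sum of two subalgebras, and let $\mf h=\mf p\cap\mf q$. List the factors $\mf k_1,\dots,\mf k_N$ of $\mf g$ in order of nondecreasing size. Put $\mf u_0=\mf p\oplus\mf q$, and let $\alpha_r,\beta_r:\mf u_0\to\mf k_r$ be the projections of $\mf p$ and of $\mf q$. Define
\[
\mf u_r=\{x\in\mf u_0:\alpha_s(x)=\beta_s(x)\text{ for all }s\leq r\}.
\]
The map $\alpha_r-\beta_r:\mf u_{r-1}\to\mf k_r$ is onto, so Lemma \ref{lemStep} applies to each step. The algebra $\mf u_N$ contains $\mf h$ diagonally, as an ideal with abelian quotient. So $\mf u_N$ and $\mf h$ have the same factors.

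We say that step $r$ \emph{consumes} the one or two factors of its ideal $\mf w_r$, and that an exceptional step \emph{creates} the factor $\mf c$. The other factors of $\mf u_{r-1}$ pass on to $\mf u_r$, and the projections to them restrict to the projections of $\mf u_r$. A factor of $\mf h$ that has been passed on from $\mf u_0$ is \emph{inherited}.

\begin{lemma}\label{lemPersist}
A created factor is never consumed. Hence the exceptional steps correspond bijectively to the factors of $\mf h$ that are not inherited.
\end{lemma}

\begin{proof}
Let $\mf c$ be created at $\mf k$. It is smaller than $\mf k$, so no later ordinary step consumes it. It remains to check that $\mf c$ occurs as $\mf a$ or $\mf b$ only in rows whose first entry is smaller than $\mf k$.

The algebra $\mf{sp}(1)$ never occurs. For $m\geq2$, the algebra $\mf{sp}(m)$ is created where $d=4m+4$ and occurs where $d\leq4m$. The algebra $\mf{su}(m)$ is created in $\mf{so}(2m+2)$, or in $\mf{so}(7)$ if $m=3$. It can occur only in $\mf{su}(m+1)$, in $\mf{so}(2m)$, or in $\mf{so}(7)$ if $m=4$, and these embed properly in $\mf k$. Finally, $\mf g_2$ and $\mf{spin}(7)$ are created in $\mf{so}(8)$ and $\mf{so}(16)$, and occur in $\mf{so}(7)$ and $\mf{so}(8)$ respectively.
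\end{proof}

\begin{lemma}\label{lemSplit}
Let $U$ be a set of factors of $\mf g$, with sum $\mf n_U$. Then $\mf n_U=(\mf p\cap\mf n_U)+(\mf q\cap\mf n_U)$ in each of the following cases.
\begin{enumerate}
\item $U$ consists of the factors in which a given $x\in\mf h$ has nonzero component.
\item $U$ consists of the factors isomorphic to a given one of largest dimension, and the steps in $U$ are ordinary.
\item $U$ consists of the factors in which every factor of $\mf h$ has index at least a given number, and the steps in $U$ are ordinary.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\mf w_r$ under the difference map $\mf p\oplus\mf q\to\mf g$ projects onto $\mf k_r$, and projects to zero in all earlier factors. So it suffices to show that $\alpha_s(\mf w_r)=\beta_s(\mf w_r)=0$ whenever $\mf k_r\in U$ and $\mf k_s\notin U$.

In case 1, Lemma \ref{lemStep} shows that $\mf w_r$ lies in the ideal of $\mf u_{r-1}$ generated by $x$, which $\alpha_s$ and $\beta_s$ kill. In case 2, $\mf w_r\cong\mf k_r$ has no nonzero map to $\mf k_s$. In case 3, each factor of $\mf h$ has the same index in $\mf w_r$ as in $\mf k_r$. If $\mf w_r$ had nonzero image in $\mf k_s$, the indices in $\mf k_s$ would be at least as large.
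\end{proof}

\section{Classification}\label{sClass}

\subsection{Essential isotropy}

A triad has three factorizations $\mf g=\mf g_i+\mf g_j$, and hence three eliminations, all ending with the factors of $\mf h$. We compare them.

\begin{theorem}\label{thmBerger}
In any triad, each factor of $\mf e$ is created in at least one of the three eliminations. In particular, $\mf e(\LL)$ is a direct sum of algebras from (\ref{list}) for every compact simply connected $G$-loop $\LL$.
\end{theorem}

\begin{proof}
Suppose that a factor $\mf f$ of $\mf e$ is inherited in all three. Then, for each pair of colours, $\mf f$ projects bijectively to a factor of $\mf g_i$ or of $\mf g_j$. So this happens for at least two colours, say for factors $\mf v_1\subset\mf g_1$ and $\mf v_2\subset\mf g_2$. The projections of $\mf h$ to $\mf v_1$ and $\mf v_2$ have the same kernel. Hence one of $\mf v_1,\mf v_2$ is consumed in the elimination for $\mf g_1+\mf g_2$.

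If the step that consumes it is ordinary, then $\mf f$ projects onto a factor of $\mf g$, contrary to the definition of $\mf e$. If the step is exceptional, then $\mf f$ is isomorphic to $\mf a$ or $\mf b$ and embeds in $\mf c\oplus\mf z'$. But $\mf c$ and $\mf z'$ each have smaller dimension than $\mf a$ and $\mf b$.
\end{proof}

For the rest of this section, $\mf g$ is the Lie algebra of $\Atp(\LL)$ whenever $\LL$ is simple. It is compact by Corollary \ref{corCompact}, and $\mf h$ is the Lie algebra of $\Aut(\LL)$.

\begin{lemma}\label{lemNonzero}
Let $\LL$ be simple, with $\mf e\neq0$. Let $\mf n$ be the sum of the factors of $\mf g$ in which $\mf e$ has nonzero image.
\begin{enumerate}
\item $\mf n$ is the smallest transitive ideal, $\mf n\cap\mf h=\mf e$, and $\mf h$ maps injectively to each factor of $\mf n$.
\item $\mf h$ is one of the algebras (\ref{autlist}).
\item $\mf e$ is simple, and it maps to a proper subalgebra of each factor of $\mf n$.
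\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemEss}, every transitive ideal contains $\mf e$ and hence $\mf n$. Let $0\neq x\in\mf h$. It is not central in $\mf g$. By Lemmas \ref{lemSplit}(1) and \ref{lemNormal}, the factors in which $x$ has nonzero component form a transitive ideal. This ideal contains $\mf n$, and it equals $\mf n$ if $x\in\mf e$. Together with Lemma \ref{lemEss}, this proves (1).

By Theorem \ref{thmBerger}, some factor of $\mf e$ is created, necessarily at a factor of $\mf n$. There $\mf h$ embeds in $\mf c\oplus\mf z'$, and the created factor projects onto $\mf c$. So $\mf h$ is the sum of $\mf c$ and a subalgebra of $\mf z'$, which gives (2).

For (3) we need only prove that $\mf e$ is simple. We work in the triad $(\mf n;\mf n_i)$, whose isotropy is $\mf e$. Suppose that $\mf e$ is not simple. By (2), it has two factors $\mf f,\mf f'$, and by Theorem \ref{thmBerger} each is created in some elimination. At any exceptional step, the factor that is not created embeds in $\mf z'$. Hence $\mf f\cong\mf f'\cong\mf{sp}(1)$, and every exceptional step is in row 3 with $m=2$ and $\mf z=\mf{sp}(1)$. The indices of $(\mf f,\mf f')$ at such a step are $(1,3)$ or $(3,1)$, and both occur.

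By Lemma \ref{lemSplit}(3), the factors of $\mf n$ in which both indices are at least $2$ form a normal ideal. It is a proper ideal, so it is zero by (1) and Lemma \ref{lemNormal}. Let $W$ be the set of factors of $\mf n$ in which $\mf f'$ has index at least $2$. In these, $\mf f$ has index $1$, and $0\neq\mf n_W\neq\mf n$.

A factor of $\mf n_i$ in which $\mf f$ has zero image is never consumed, by the last assertion of Lemma \ref{lemStep}. If two colours had such factors, then $\mf e$ would inherit two distinct factors other than $\mf f$. So there are two colours $i,j$ such that $\mf f$ has nonzero image in every factor of $\mf n_i$ and $\mf n_j$.

By additivity of the index, a member of $W$ then receives a nonzero map from exactly one factor $\mf v$ of $\mf n_i$, and this map has index $1$. Thus $\mf f'$ has index at least $2$ in $\mf v$, which forces $\mf v\subset\mf n_W$. So $\mf n_i$ is the sum of its intersections with $\mf n_W$ and with the complementary ideal. The same holds for $\mf n_j$, and hence for $\mf e=\mf n_i\cap\mf n_j$. This contradicts (1).
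\end{proof}

\subsection{Trees and diagrams}

\begin{definition}
Let $P_1,P_2,P_3$ be partitions of a finite set $V$. Let $T_{ij}$ be the graph with vertex set $P_i\sqcup P_j$ in which each $v\in V$ is an edge joining the two blocks that contain it. The partitions form a \emph{tree triple} if $T_{12},T_{13},T_{23}$ are trees.
\end{definition}

Counting vertices and edges shows that $|V|=2n+1$ and $|P_i|=n+1$ for some $n$. Choose a point $*\in V$, a compact simply connected simple group $K$, and automorphisms $\sigma_{i,v}$ of its Lie algebra $\mf k$. Write $[v]_i$ for the block of $P_i$ containing $v$. The three subalgebras
\[
\big\{(\sigma_{i,v}\,x_{[v]_i})_{v\neq *}:\ x\in\mf k^{P_i},\ x_{[*]_i}=0\big\}\subset\mf k^{V\setminus\{*\}}
\]
have half dimension. They meet pairwise in $0$, because the $T_{ij}$ are connected. So they form a semisimple triad. We call its loop a \emph{tree loop}. It is diffeomorphic to $K^n$. For $n=1$ the subalgebras are the two factors of $\mf k^2$ and a diagonal, and the loop is the group $K$.

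For the remaining loops, the algebra may vary from point to point.

\begin{definition}
Let $\mf c$ be in (\ref{list}). A \emph{$\mf c$-diagram} consists of:
\begin{enumerate}
\item a finite set $V$ of points, and three finite families $P_1,P_2,P_3$ of nonempty subsets of $V$, called blocks;
\item compact simple algebras $\mf k_v\supsetneq\mf c$ for the points and $\mf k_B\supset\mf c$ for the blocks;
\item embeddings $\iota_{vB}:\mf k_B\to\mf k_v$ for $v\in B$.
\end{enumerate}
For fixed $v$ and $i$, we require that the maps $\iota_{vB}$ with $B\in P_i$ have commuting images, and that their sum $\iota_{v,i}$ is the identity on the diagonal copy of $\mf c$.
\end{definition}

Fix two colours $i,j$. An \emph{orientation} of $W\subset V$ assigns distinct blocks $B(v)\in P_i\sqcup P_j$ to the points $v\in W$, subject to two conditions. First, $v\in B(v)$ and $\iota_{vB(v)}$ is bijective. Second, if we draw an arrow to $B(v)$ from every other block of these colours containing $v$, there is no directed cycle. The unassigned blocks are the \emph{sources}. Following the arrows, one solves the equations
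\begin{equation}\label{solve}
\iota_{v,i}(x)-\iota_{v,j}(x)=y_v\quad(v\in W),\qquad x\in\bigoplus_{B\in P_i\sqcup P_j}\mf k_B,
\end{equation}
uniquely in terms of $y$ and the components of $x$ at the sources. For $y=0$, this identifies the algebra of solutions with the direct sum of the source algebras.

\begin{definition}
A $\mf c$-diagram is \emph{admissible} if one of the following holds for each pair of colours.
\begin{enumerate}
\item $V$ has an orientation with a single source, whose algebra is $\mf c$.
\item Some $V\setminus\{v\}$ has an orientation with two sources. On the solutions of (\ref{solve}) with $y=0$, the map $\iota_{v,i}$ kills one source and $\iota_{v,j}$ kills the other. Their images form a factorization $\mf k_v=\mf a+\mf b$ from the table, with intersection $\mf c$.
\end{enumerate}
\end{definition}

In either case, the equations (\ref{solve}) for all $v\in V$ are solvable, and their kernel is the diagonal $\mf c$. So the subalgebras $\bigoplus_{B\in P_i}\mf k_B$ of $\bigoplus_v\mf k_v$ form a semisimple triad with isotropy $\mf c$. Thus an admissible diagram defines a $G$-loop.

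\subsection{The simple $G$-loops}

\begin{theorem}\label{thmClass}
Let $\LL$ be a simple, compact, simply connected $G$-loop. Exactly one of the following holds.
\begin{enumerate}
\item $\LL$ is a tree loop, and $\mf e(\LL)=0$.
\item $\LL$ is not a tree loop, $\mf e(\LL)$ is a single algebra $\mf c$ from (\ref{list}), and $\LL$ is the loop of an admissible $\mf c$-diagram. The Lie algebra of $\Aut(\LL)$ is in (\ref{autlist}). If $\mf c\neq\mf{spin}(7)$, the blocks of the diagram form a tree triple. If $\mf c=\mf{spin}(7)$, each point lies in at most two blocks of each colour.
\end{enumerate}
Conversely, a loop of either construction with positive dimension is simple exactly when it passes the test in Lemma \ref{lemSimple}(2).
\end{theorem}

\begin{proof}
Suppose that $\mf e=0$. By Lemma \ref{lemEss}, there is a semisimple triad $(\mf n;\mf n_i)$ of $\LL$ with zero isotropy. All steps are ordinary, by Lemma \ref{lemPersist}. By Lemmas \ref{lemSplit}(2) and \ref{lemNormal}, all factors of $\mf n$ are isomorphic to one algebra $\mf k$. Since $\mf n_i\oplus\mf n_j\cong\mf n$ for all pairs, we have $\mf n_i\cong\mf k^n$ and $\mf n\cong\mf k^{2n}$.

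Let $V$ consist of the factors of $\mf n$ and an extra point $*$. Each factor of $\mf n_i$ maps bijectively to some factors of $\mf n$ and trivially to the rest, and these supports are disjoint. Together with the complement of their union, they form a partition $P_i$ of $V$ into $n+1$ blocks.

Suppose that $T_{ij}$ has a component without the edge $*$. Since $\mf n$ is the vector space direct sum of $\mf n_i$ and $\mf n_j$, this component has equally many vertices and edges. So it has exactly one cycle. Composing the isomorphisms around the cycle gives an automorphism of $\mf k$. A fixed vector propagates over the component to a nonzero element of $\mf n_i\cap\mf n_j$, which is impossible. Hence $T_{ij}$ is connected. It has $2n+2$ vertices and $2n+1$ edges, so it is a tree, and $\LL$ is a tree loop.

Now suppose that $\mf e=\mf c\neq0$, and let $\mf n$ be as in Lemma \ref{lemNonzero}. If $\LL$ were a tree loop, its triad would give a factorization $[\mf g,\mf g]=\mf k^{2n}+[\mf h,\mf h]$ with zero intersection. All steps would be ordinary, so
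\[
\mf k^{2n}\oplus[\mf h,\mf h]\cong[\mf g,\mf g]\cong\mf n\oplus[\mf h,\mf h]/\mf c .
\]
Then $\mf n$ would have a factor isomorphic to $\mf c$, contrary to Lemma \ref{lemNonzero}(3).

Take the factors of $\mf n$ as points and the supports of the factors of $\mf n_i$ as blocks of colour $i$. The algebra $\mf c$ has nonzero image in each factor of $\mf n_i$, whether that factor is inherited or consumed. So we have a $\mf c$-diagram.

Fix two colours. By Lemma \ref{lemPersist}, there is at most one exceptional step. At such a step $\mf z=0$. Otherwise, the algebras being semisimple, a factor $\mf{sp}(1)$ would be passed on. It would be too small to be consumed later, and would give a second factor of $\mf c$.

We construct by induction an orientation of the set of ordinary steps taken so far. Its sources will correspond to the factors of $\mf u_r$, except that the created factor, if present, corresponds to two sources. At the exceptional step we change nothing. Its two consumed factors are sources, and since $\mf z=0$, no other source has a directed path to a block containing that point.

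Consider an ordinary step at $v$. It consumes the factor of a source $B_0$, which $\iota_{v,i}$ maps onto $\mf k_v$ and $\iota_{v,j}$ kills, say. This factor has nonzero component in a block exactly when there is a directed path to that block from $B_0$. So there is a path
\[
B_0\to B_1=B(v_1)\to\dots\to B_m=B(v_m),\qquad v\in B_m\in P_i,
\]
and there is no path from $B_0$ to a block of colour $j$ containing $v$. Since $\mf k_{B_0}\cong\mf k_v$, all embeddings along the path are bijective. In particular, no further arrow enters any $B_k$. Reassign $v_k\mapsto B_{k-1}$ and $v\mapsto B_m$. This reverses the path and creates no directed cycle. It removes the source $B_0$, and it does not affect the blocks that contain an earlier exceptional point.

After the last step we have one of the two kinds of orientation required, so the diagram is admissible.

Let $p=2$ if $\mf c=\mf{spin}(7)$, and $p=1$ otherwise. The index of $\mf c$ at every exceptional step is $p$, and such a step exists by Theorem \ref{thmBerger}. By Lemma \ref{lemSplit}(3), the points at which the index exceeds $p$ form a proper normal ideal of $\mf n$, which must be zero. By additivity of the index, each point lies in at most $p$ blocks of each colour. If $p=1$, the $P_i$ are partitions, and each block other than a source receives exactly one arrow. Then $T_{ij}$ is one rooted tree, or two rooted trees joined by the exceptional edge.
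\end{proof}

\begin{corollary}\label{corIrr}
If $\Aut^0(\LL)$ acts irreducibly on $\mf l\neq0$, then $\LL$ is a simple Lie group or the loop of unit octonions.
\end{corollary}

\begin{proof}
By Lemma \ref{lemSimple}, $\LL$ is simple. The $\mf h$-module $\mf g/\mf h\cong\mf l\oplus\mf l$ has length two. If $\mf e=0$, this module is isomorphic to the ideal $\mf k^{2n}$ found above. So $n=1$ and $\LL=K$.

Otherwise, at an exceptional step, $\mf g/\mf h$ maps onto
\[
\mf k/(\mf c\oplus\mf z')\cong\mf a/(\mf c\oplus\mf z')\ \oplus\ (\mf b\oplus\mf z)/(\mf c\oplus\mf z').
\]
Both summands must be isomorphic to $\mf l$, so $\dim\mf a=\dim(\mf b\oplus\mf z)$. This holds only in row 6. Hence $\dim\mf l=7$, $\mf h=\mf g_2$ and $\mf g=\mf{so}(8)$. The $\mf g_i$ are then the three copies of $\mf{so}(7)$ containing $\mf g_2$. By triality, this is the triad of the unit octonions.
\end{proof}

\section{Examples}\label{sEx}

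\begin{theorem}\label{thmEx}
For every even $n\geq2$, each manifold below carries a simple non-Moufang $G$-loop with the essential isotropy shown. Here $K$ is any compact simply connected simple Lie group.
\[
\begin{array}{l|l}
\LL&\mf e(\LL)\\ \hline
K^n&0\\
S^7\times Spin(8)^n&\mf g_2\\
Spin(2m+2)\times SU(m+1)^n&\mf{su}(m),\ m\geq3\\
Spin(4m+4)\times Sp(m+1)^n&\mf{sp}(m),\ m\geq1\\
Spin(16)\times Spin(9)^n&\mf{spin}(7)
\end{array}
\]
Consequently, every direct sum of algebras from (\ref{list}) is the essential isotropy of a compact simply connected $G$-loop.
\end{theorem}

The last sentence follows from the rest by Corollary \ref{corCompact}. We construct the loops, prove that they are simple, and then compute $\mf e(\LL)$.

\subsection{Construction}

Put $r=n+1$. The M\"obius ladder has vertex set $\mathbb Z/2r$, with edges $\{2a,2a+1\}$ of colour 1, $\{2a-1,2a\}$ of colour 2, and $\{a,a+r\}$ of colour 3. Since $r$ is odd and $(r\pm1)/2$ is prime to $r$, any two colours form a Hamiltonian cycle. Cubic graphs with this property were introduced by Kotzig \cite{Kotzig}.

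Delete the vertex $0$. Let $V$ be the set of remaining vertices, and let $w_i$ be the one that was joined to $0$ in colour $i$. There remain $n$ edges of each colour, and any two colours form a path through all of $V$.

Call a set $S$ of remaining edges \emph{closed} if, with each edge, it contains the path in the other two colours that joins the ends of that edge.

\begin{lemma}\label{lemLadder}
A nonempty closed set contains all the remaining edges.
\end{lemma}

\begin{proof}
Let $U$ be the vertex set of a component of $S$, so that $2\leq|U|<2r$. By closedness, $U$ is connected by edges of $S$ in any two colours. Hence $U$ is an arc of each of the three Hamiltonian cycles. Each cycle has two edges leaving $U$, so exactly one edge of each colour leaves $U$ in the full ladder. On the other hand, $U$ is an interval in $\mathbb Z/2r$, so $\min(|U|,2r-|U|)$ edges of colour 3 leave it. Thus $U=V$, and $S$ contains all three paths.
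\end{proof}

Fix a remaining edge $e_0=\{a_0,b_0\}$ of colour 3. Given a compact simple algebra $\mf f$ and an automorphism $\sigma$, define $\mf f_i\subset\mf f^V$ by the equations $x_a=x_b$ for the edges $\{a,b\}$ of colour $i$. For the edge $e_0$, use $x_{b_0}=\sigma x_{a_0}$ instead. In each of the following families, $\sigma$ fixes a subalgebra $\mf c\neq0$ pointwise.

\begin{example}[Family A]
Let $\mf f=\mf c$ be any compact simple algebra, and let $\sigma=1$. Put $\mf g=\mf f^V$ and $\mf g_i=\mf f_i$. This is a triad with isotropy $\mf f$. Deleting one factor of $\mf g$ shows that its loop is a tree loop on $K^n$.

For $n=2$, use the elements $g_ag_b^{-1}$ attached to the edges of colour $i$ as coordinates on $G/G_i$. With suitable labels and directions, $Z$ is given by $x_1y_2=y_1z_2=z_1x_2$. Normalizing the identity element gives the product (\ref{small}).
\end{example}

\begin{example}[Family B]
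Let $\mf f=\mf{so}(8)$ and $\mf c=\mf g_2$. Let $\mf s_1,\mf s_2,\mf s_3$ be the three copies of $\mf{so}(7)$ containing $\mf g_2$. Let $\sigma$ be the involution that fixes $\mf s_3$ pointwise and exchanges $\mf s_1$ and $\mf s_2$. Put
\[
\mf g=\mf f^V,\qquad \mf g_i=\{x\in\mf f_i:x_{w_i}\in\mf s_i\}.
\]
Following the path from $w_i$ to $w_j$ shows that $\mf g_i\cap\mf g_j$ is the diagonal $\mf g_2$. Since $2(28n+21)-14=28(2n+1)$, this is a triad. Its loop is diffeomorphic to $S^7\times Spin(8)^n$.
\end{example}

\begin{example}[Family C]
Let $\mf f\subset\mf{so}(N)$ be one of
\[
\mf{su}(m+1)\subset\mf{so}(2m+2),\quad \mf{sp}(m+1)\subset\mf{so}(4m+4),\quad \mf{spin}(9)\subset\mf{so}(16),
\]
with $m$ as in Theorem \ref{thmEx}. Put $\mf a=\mf{so}(N-1)$. Then $\mf a+\mf f=\mf{so}(N)$, and $\mf c=\mf a\cap\mf f$ is $\mf{su}(m)$, $\mf{sp}(m)$ or $\mf{spin}(7)$.

Let $\sigma\neq1$ be an inner automorphism of $\mf f$ that fixes $\mf c$ pointwise. In the first two cases, conjugate by a noncentral element of the $U(1)$ or $Sp(1)$ centralizing $\mf c$. In the third, use a central element of $Spin(8)$ that is not central in $Spin(9)$.

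Write the elements of $\mf g=\mf{so}(N)\oplus\mf a\oplus\mf f^V$ as $(u,v,x)$, and put
\[
\mf g_1=\{u=v,\ x\in\mf f_1\},\quad
\mf g_2=\{u=x_{w_2},\ x\in\mf f_2\},\quad
\mf g_3=\{v=x_{w_3},\ x\in\mf f_3\}.
\]
In each pairwise intersection, some component of $x$ lies in $\mf a\cap\mf f=\mf c$. It follows that the intersection is the diagonal $\mf c$. We have
\[
\mf g_1\cong\mf g_2\cong\mf a\oplus\mf f^{n+1},\qquad \mf g_3\cong\mf{so}(N)\oplus\mf c\oplus\mf f^n .
\]
These have equal dimensions, and $2\dim\mf g_i-\dim\mf c=\dim\mf g$. So this is a semisimple triad. The space $G/G_2$ is the manifold listed in Theorem \ref{thmEx}.
\end{example}

\subsection{Simplicity}

\begin{lemma}
The loops of Families A, B and C are simple.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lemSimple}(2), with the same inner product on all copies of $\mf f$. In Family C we take all inner products to be restrictions of one on $\mf{so}(N)$.

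For an edge $e=\{a,b\}$, let $\mf f_e$ consist of the vectors with components $y$ at $a$ and $-y$ at $b$, and no others. For $e_0$, use $y$ at $a_0$ and $-\sigma y$ at $b_0$. Then
\[
\mf m_i=\mf o_i\oplus\bigoplus_{e\text{ of colour }i}\mf f_e,
\]
where $\mf o_i$ has no component at the ends of these edges. The factor of $\mf g_i$ belonging to $e$ acts irreducibly on $\mf f_e$ and trivially on the other summands.

Let $F'\neq0$ be an invariant subspace of $F$. Its image in $\mf m_i$ is the sum of some of the $\mf f_e$ and a submodule $\mf o_i'\subset\mf o_i$. Let $S$ be the set of edges that occur.

The set $S$ is closed. Indeed, let $e\in S$ have colour $i$, and orient the cycle formed by $e$ and the path in the other two colours. Choose $0\neq y\in\mf c$ and place $(y,-y)$ on each edge of this cycle. This gives an element of $F$ whose $i$th component lies in $\mf f_e$. So it belongs to $F'$, and the path lies in $S$. By Lemma \ref{lemLadder}, $S$ is empty or contains all edges. In particular, the three $\mf o_i'$ have equal dimensions.

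In Family A we have $\mf o_i=0$, so $F'=F$.

In Families B and C we have $\mf o_i'\neq0$. Otherwise $e_0\in S$, and $F'$ contains an element with $\xi_3=(y,-\sigma y)\in\mf f_{e_0}$ and $\sigma y\neq y$. The components of $\xi_1$ and of $\xi_2$ sum to zero over $V$, whereas those of $\xi_3$ do not. This contradicts $\xi_1+\xi_2+\xi_3=0$.

In Family B, $\mf o_i$ is the irreducible module $\mf s_i^\perp$ placed at $w_i$. So $\mf o_i'=\mf o_i$. The vertices $w_i$ are distinct, so the relation $\sum\xi_i=0$ forces $S\neq\emptyset$. Hence $F'=F$.

In Family C, taking the $u$-component identifies $\mf o_1$ and $\mf o_2$ with $\mf{so}(N)$, and it kills $\mf m_3$. So $\mf o_1'$ and $\mf o_2'$ give the same nonzero subspace of $\mf{so}(N)$. This subspace is invariant under $\mf a$ and under $\mf f$, and therefore equals $\mf{so}(N)$. Thus $\mf o_i'=\mf o_i$ for all $i$. Some element of $\mf o_2$ has a nonzero component at $w_2$, but no element of $\mf o_1$ or $\mf o_3$ does. So again $S\neq\emptyset$ and $F'=F$.
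\end{proof}

\subsection{Computing the essential isotropy}

The triads above need not be those of the full autotopy groups, so one more argument is required.

\begin{proof}[Proof of Theorem \ref{thmEx}]
A simple, compact, simply connected Moufang loop is a simple Lie group or the loop of unit octonions \cite{NS}, so its $\pi_3$ has rank at most one. Hence none of our loops is Moufang. Family A has $\mf e(\LL)=0$ by Theorem \ref{thmClass}.

For a manifold $K^s$ with $K$ simple, the rank of each homotopy group is a multiple of $s=\operatorname{rank}\pi_3$. In Family B, $\pi_3$ has rank $n$ and $\pi_7$ has rank $2n+1$. In Family C, $\pi_3$ has rank $n+1$ and $\pi_{2N-5}$ has rank $1$. So these are not tree loops, and $\mf e=\mf e(\LL)$ is simple.

Let $\mf n$ be the ideal of Lemma \ref{lemNonzero}. It has codimension at most $3$ in the Lie algebra of $\Atp(\LL)$. All factors of the algebra $\mf g$ that we constructed have dimension greater than $3$, so $\mf g\subset\mf n$. By transitivity,
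\[
\mf n=\mf g+\mf e,\qquad \mf g\cap\mf e=\mf c .
\]

Suppose that $\mf e\neq\mf c$, and apply the elimination to this factorization. Every factor of $\mf g\oplus\mf e$ is larger than $\mf c$. So all of them are consumed, and there is exactly one exceptional step, which creates $\mf c$. By Lemma \ref{lemNonzero}(3), no ordinary step consumes $\mf e$. Hence the exceptional step consumes $\mf e$ and one factor of $\mf g$. Every other factor of $\mf g$ is isomorphic to a factor of $\mf n$.

In Family B this is impossible, since row 6 requires a factor $\mf{so}(7)$ of $\mf g$. In Family C, some factor of $\mf n$ is isomorphic to $\mf f$, so $\mf e$ embeds properly in $\mf f$. But $\mf e$ is an entry $\mf a$ or $\mf b$ in a row with intersection $\mf c$. The only such entries of smaller dimension than $\mf f$ are $\mf g_2$, when $\mf f=\mf{su}(4)\cong\mf{so}(6)$, and $\mf{su}(3)$, when $\mf f=\mf{sp}(2)\cong\mf{so}(5)$. Neither embeds in $\mf f$. Therefore $\mf e=\mf c$.
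\end{proof}

\section{Concluding remarks}

Let $N$ be the transitive group given by Lemma \ref{lemEss}, let $E$ be its isotropy group, and let $\Psi\subset N$ be the stabilizer of $1$ in the first copy of $\LL$. Then $\Psi$ acts faithfully by right pseudoautomorphism pairs, and its full action identifies $\LL$ with $\Psi/E$. A loop bundle structure with group $\Psi$, in the sense of \cite{Gri}, is therefore a reduction to $E$. Its torsion vanishes exactly when the connection also reduces. Theorems \ref{thmBerger} and \ref{thmEx} show that the algebras of these structure groups are exactly the holonomy algebras of manifolds with a parallel spinor. Several questions remain open.

\begin{enumerate}
\item The correspondence is one of structure groups, and it does not produce metrics with special holonomy. For the unit octonions, the loop torsion of the Levi-Civita connection is the intrinsic torsion. We do not know an analogous statement for Family C.

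\item We have not determined when two diagrams give isomorphic loops, nor which of the non-simple algebras in (\ref{autlist}) occur.

\item Non-compact $G$-loops, and those with infinite fundamental group, are not covered here. The same is true of loops that satisfy only the right-handed condition.
\end{enumerate}

\end{document}
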